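\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Ex{\mathbb E}
\def\Pr{\mathbb P}
\def\er{\mathbb R}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A short proof of the tail estimate for order statistics of
log-concave vectors
\thanks{Mathematics Subject Classification: 60E15 (52A23).}
\thanks{Key words: log-concave vectors, order statistics, Paouris'
inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Lata{\l}a's tail bound for order
statistics of isotropic log-concave vectors. The argument starts from
Pr\'ekopa's theorem and includes a half-page proof of Paouris' inequality.
\end{abstract}

\section{Introduction and notation}

We say that a random vector $X$ in $\er^n$ is log-concave if it has a
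log-concave density $\rho$, that is
\[
\rho(\lambda x+(1-\lambda)y)\geq \rho(x)^{\lambda}\rho(y)^{1-\lambda}
\quad\mbox{ for }x,y\in\er^n,\ \lambda\in(0,1).
\]
One often requires instead the analogous inequality for measures of compact
sets. Borell \cite{Bo} showed that the two definitions agree unless $X$ is
supported on a hyperplane. This exception does not occur for isotropic
vectors, i.e.\ those with $\Ex X=0$ and
$\Ex\langle X,\theta\rangle^2=|\theta|^2$ for all $\theta\in\er^n$.

Paouris \cite{Pa1} proved that the Euclidean norm of an isotropic log-concave
vector satisfies
\begin{equation}
\label{paouris}
\Pr(|X|\geq R)\leq e^{-R/C}\quad\mbox{ for }R\geq C\sqrt{n}.
\end{equation}
Write $X_k^*$ for the $k$-th largest of the numbers $|X_1|,\ldots,|X_n|$.
Since $|X|\geq\sqrt{k}X_k^*$, inequality \eqref{paouris} bounds
$\Pr(X_k^*\geq t)$ by $\exp(-\sqrt{k}t/C)$ when $t\geq C\sqrt{n/k}$.
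The main theorem of Lata{\l}a's paper \cite{La} extends this bound to the much
larger range $t\geq C\log(en/k)$. Our purpose is to give a simple proof of that
theorem. We do not assume \eqref{paouris}, but prove it on the way.

In Section 2 we review the known approaches and deduce the theorem from a lemma
on arbitrary events and an estimate for conditioned vectors, Proposition
\ref{conditional}. Section 3 contains the proof of \eqref{paouris}, and
Section 4 that of Proposition \ref{conditional}.

The letters $C,C_0,C_1$ stand for universal constants, of which only $C$ may
change from line to line. A subscript in $\Ex_X$ indicates the variable that is
integrated out.

The one tool that we quote is Pr\'ekopa's theorem \cite{Pr}: if $F$ is a
log-concave function on $\er^p\times\er^n$, then $w\mapsto\int F(w,y)\,dy$ is
log-concave on $\er^p$. It yields the following standard bound. If $Y$ is a
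log-concave vector, not necessarily centered, and
$s=(\Ex\langle Y,\theta\rangle^2)^{1/2}\in(0,\infty)$, then
\begin{equation}
\label{onedim}
\Pr(\langle Y,\theta\rangle\geq u)\leq 2\exp\Big(-\frac{u}{4s}\Big)
\quad\mbox{ for }u\geq 0.
\end{equation}
Indeed, we may take $s=1$. The function
$S(u)=\Pr(\langle Y,\theta\rangle\geq u)$ is log-concave by Pr\'ekopa's
theorem, and $S(-2)\geq 3/4$, $S(2)\leq 1/4$ by Chebyshev's inequality. Hence
$S(u)\leq S(2)3^{-(u-2)/4}\leq 2e^{-u/4}$ for $u\geq 2$, while for $u<2$ the
right-hand side of \eqref{onedim} exceeds one.

\section{Tail bounds for order statistics}

We know of three routes to Lata{\l}a's estimate. The original one \cite{La},
developed further in \cite{ALLPT}, takes \eqref{paouris} as given and bounds
high moments of
\[
N_X(t):=\#\{i\leq n\colon X_i\geq t\}.
\]
The $l$-th moment is a sum of probabilities
$\Pr(X_{i_1}\geq t,\ldots,X_{i_l}\geq t)$. The sequences $(i_1,\ldots,i_l)$ are
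sorted by the dyadic size of the logarithm of this probability, sorted again by
the sizes of all successive conditional probabilities, and then counted.

The other two routes pass through recent and much more general theorems. As
shown in \cite[Proposition 2]{La}, the estimate follows from dimension-free
exponential concentration, which is available now that the
Kannan--Lov\'asz--Simonovits conjecture has been proved (see \cite{BK,BKL} and
the references there). It also follows from Zhang's comparison of weak and
strong moments \cite{Zh}, applied to the norm $\frac1k\sum_{i\leq k}x_i^*$.
That comparison rests on displacement convexity of entropy and on a study of
optimal couplings under mutual information constraints.

The proof below needs no moment expansion, counting, transport of measure or
isoperimetry. Here is the statement, which is Theorem 3 of \cite{La}.

\begin{thm}
\label{main}
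There is a universal constant $C_0$ such that for every isotropic log-concave
vector $X$ in $\er^n$ and every $1\leq k\leq n$,
\[
\Pr(X_k^*\geq t)\leq\exp\Big(-\frac{1}{C_0}\sqrt{k}t\Big)
\quad\mbox{ for }t\geq C_0\log\Big(\frac{en}{k}\Big).
\]
\end{thm}

The whole combinatorial part of \cite{La} is replaced by the next lemma.
Passing to a subfamily that maximizes a suitably normalized density is a
familiar device in extremal set theory, where it produces spread families
(cf.\ \cite{ALWZ}). We normalize by the square root of the probability.

\begin{lem}
\label{extremal}
Let $A_1,\ldots,A_N$ be events, and let $E$ be an event of positive probability
on which at least $k$ of them occur. Then there is an intersection
$B=\bigcap_{i\in I}A_i$, $I\subset\{1,\ldots,N\}$ (with $B=\Omega$ for
$I=\emptyset$), such that
\[
\Pr(B)\geq\Pr(E)^2\quad\mbox{ and }\quad
\sum_{i=1}^N\sqrt{\Pr(A_i\mid B)}\geq k.
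\]
\end{lem}

\begin{proof}
Among the finitely many intersections of positive probability choose $B$ for
which $M=\Pr(E\cap B)/\sqrt{\Pr(B)}$ is largest. Then
$\Pr(E\cap B')\leq M\sqrt{\Pr(B')}$ for every intersection $B'$, including the
null ones. Taking $B'=\Omega$ we get $0<\Pr(E)\leq M\leq\sqrt{\Pr(B)}$. Taking
$B'=B\cap A_i$ we get
\[
kM\sqrt{\Pr(B)}=k\Pr(E\cap B)\leq\sum_{i=1}^N\Pr(E\cap B\cap A_i)
\leq M\sum_{i=1}^N\sqrt{\Pr(B\cap A_i)},
\]
and it remains to divide by $M\sqrt{\Pr(B)}$.
\end{proof}

For us the $A_i$ will be given by half-spaces, so $X$ stays log-concave after
conditioning on $B$. Its coordinates then have exponential tails, and square
roots of such tails differ from the tails only in the constants. This leads to
the following variant of \cite[Proposition 10]{La}, proved in Section 4.

\begin{prop}
\label{conditional}
Let $X$ be an isotropic log-concave vector in $\er^n$ and let $B=\{X\in K\}$,
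where $K$ is closed and convex. If $\Pr(B)\geq e^{-L}$, then for all $t>0$,
\[
\sum_{i=1}^n\sum_{\varepsilon=\pm1}\sqrt{\Pr(\varepsilon X_i\geq t\mid B)}
\leq\Big(\frac{C_1L}{t}\Big)^2+3ne^{-t/C_1}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Put $C_0=3C_1$ and $E=\{X_k^*\geq t\}$. We may assume that $\Pr(E)>0$ and write
$\Pr(E)=e^{-L/2}$. On $E$ at least $k$ of the $2n$ events
$\{\varepsilon X_i\geq t\}$ occur. Lemma \ref{extremal} gives an intersection
$B$ of some of them with $\Pr(B)\geq e^{-L}$, and together with Proposition
\ref{conditional} it shows that
\[
k\leq\Big(\frac{C_1L}{t}\Big)^2+3ne^{-t/C_1}.
\]
Since $t\geq 2C_1\log(en/k)$, the last term is at most $3n(k/(en))^2\leq k/2$.
Therefore $L/2\geq\sqrt{k}t/(2\sqrt{2}C_1)\geq\sqrt{k}t/C_0$.
\end{proof}

The moment estimate \cite[Theorem 4]{La}, from which Theorem \ref{main} was
originally derived, can now be recovered by integration.

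\begin{cor}
If $X$ is an isotropic log-concave vector in $\er^n$, $p\geq 1$, $t>0$ and
$t\geq 2C_0\log(nt^2/p^2)$, then $\Ex(t^2N_X(t))^p\leq(Cp)^{2p}$.
\end{cor}

\begin{proof}
As $N_X(t)\leq n$, we may assume that $nt^2\geq ep^2$. Let $u\geq p$ and
$k=\lceil u^2/t^2\rceil$. Then $\log(en/k)\leq 2\log(nt^2/p^2)\leq t/C_0$, so
\[
\Pr\big(t\sqrt{N_X(t)}\geq u\big)=\Pr(N_X(t)\geq k)\leq e^{-u/C_0},
\]
by Theorem \ref{main} if $k\leq n$ and trivially otherwise. Thus
$t\sqrt{N_X(t)}$ is stochastically dominated by $p+C_0Z$ with $Z$ standard
exponential, and its $L_{2p}$ norm is at most $(1+2C_0)p$.
\end{proof}

\section{Concentration of the Euclidean norm}

In this section we prove Paouris' inequality \eqref{paouris} in the following
form.

\begin{thm}
\label{euclid}
For every isotropic log-concave vector $X$ in $\er^m$,
\[
\Pr(|X|\geq R)\leq 3e^{-R/48}\quad\mbox{ for }R\geq 41\sqrt{m}.
\]
\end{thm}

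As in \cite{Pa1} and in the short proof \cite{ALLOPT}, we map $X$ randomly to a
space of suitable dimension. The midpoint inequality behind \eqref{midpoint}
is used in \cite[Lemma 4]{ALLOPT}, and \eqref{average} is a Gaussian form of
the relation between densities of marginals and negative moments from
\cite{Pa2}. The difference is that we evaluate the density at the image of $X$
itself. Jensen's inequality then does the work for which \cite{ALLOPT} uses
Gordon's minimax theorem and Gaussian concentration.

\begin{proof}
Let $p=\lfloor R/24\rfloor\geq 1$. Take a $p\times m$ matrix $\Gamma$ with
independent $N(0,1/m)$ entries, a standard Gaussian vector $G$ in $\er^p$ and a
copy $X'$ of $X$, with $X,X',\Gamma,G$ independent. For fixed $\Gamma$ the
vector $\Gamma X+G$ has density $(2\pi)^{-p/2}h_\Gamma$, where
\[
h_\Gamma(w)=\Ex_{X'}\exp\Big(-\frac12|w-\Gamma X'|^2\Big)\in(0,1].
\]
By Pr\'ekopa's theorem $h_\Gamma$ is log-concave, so
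$\sqrt{h_\Gamma(0)h_\Gamma(w)}\leq h_\Gamma(w/2)$ and
\begin{equation}
\label{midpoint}
\Ex_{X,G}\sqrt{\frac{h_\Gamma(0)}{h_\Gamma(\Gamma X+G)}}
=\int_{\er^p}\frac{\sqrt{h_\Gamma(0)h_\Gamma(w)}}{(2\pi)^{p/2}}\,dw
\leq\int_{\er^p}\frac{h_\Gamma(w/2)}{(2\pi)^{p/2}}\,dw=2^p.
\end{equation}

Now we fix the value $x$ of $X$ and average over $\Gamma$ and $G$ instead.
Given $X'$, the coordinates of $\Gamma(x-X')+G$ are independent
$N(0,\sigma^2)$ variables with $\sigma^2=1+|x-X'|^2/m$. Since
$\Ex e^{-g^2/2}=(1+\sigma^2)^{-1/2}$ for such a variable $g$,
\begin{equation}
\label{average}
\psi(x):=\Ex_{\Gamma,G}\,h_\Gamma(\Gamma x+G)
=\Ex\Big(2+\frac{|x-X'|^2}{m}\Big)^{-p/2}.
\end{equation}
Jensen's inequality gives
$\Ex\log h_\Gamma(0)\geq-\frac12\Ex|\Gamma X'|^2=-p/2$ and
$\Ex\log h_\Gamma(\Gamma x+G)\leq\log\psi(x)$. Applied once more, to the
exponential function, it yields
\[
\Ex_{\Gamma,G}\sqrt{\frac{h_\Gamma(0)}{h_\Gamma(\Gamma x+G)}}
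\geq e^{-p/4}\psi(x)^{-1/2}.
\]
Integrating with respect to the law of $X$ and comparing with
\eqref{midpoint}, we obtain
\begin{equation}
\label{psi}
\Ex\,\psi(X)^{-1/2}\leq(2e^{1/4})^p\leq e^p.
\end{equation}

Suppose that $|x|\geq R$. If $|x-X'|\leq R/2$, then
$\langle X',x/|x|\rangle\geq R/2$, which by \eqref{onedim} has probability at
most $2e^{-R/8}$. Hence \eqref{average} and $41/2\geq e^3$ give
\[
\psi(x)\leq 2e^{-R/8}+\Big(\frac{2\sqrt{m}}{R}\Big)^p\leq 3e^{-3p}.
\]
By \eqref{psi} and Markov's inequality,
\[
\Pr(|X|\geq R)\leq\sqrt{3}\,e^{-3p/2}e^p\leq\sqrt{3e}\,e^{-R/48}
\leq 3e^{-R/48}.
\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{conditional}}

We follow Lata{\l}a's idea \cite{La} of applying Paouris' inequality to those
coordinates whose second moments become large after conditioning. Bounding the
sum of these moments lets us treat all such coordinates at once.

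\begin{proof}[Proof of Proposition \ref{conditional}]
Put $s_i=\Ex(X_i^2\mid B)^{1/2}\in(0,\infty)$ and $a=170$. We first check that
\begin{equation}
\label{sumJ}
\sum_{i\in J}s_i^2\leq a^2(\#J+L^2)
\quad\mbox{ for every }J\subset\{1,\ldots,n\}.
\end{equation}
We may assume that $m=\#J\geq 1$. The vector $X_J=(X_i)_{i\in J}$ is isotropic
and log-concave in $\er^m$, so for $R=41\sqrt{m}+48L$ Theorem \ref{euclid}
gives
\[
\Pr(|X_J|\geq R+u\mid B)\leq e^L\,\Pr(|X_J|\geq R+u)\leq 3e^{-u/48}
\quad\mbox{ for }u\geq 0.
\]
Thus $\Ex((|X_J|-R)_+^2\mid B)\leq 6\cdot 48^2$ and
\[
\Ex(|X_J|^2\mid B)^{1/2}\leq R+48\sqrt{6}\leq 159\sqrt{m}+48L
\leq a\sqrt{m+L^2},
\]
which is \eqref{sumJ}.

Now take $J=\{i\colon s_i>2a\}$. Then $a^2\#J\leq\frac14\sum_{i\in J}s_i^2$, so
\eqref{sumJ} implies
\begin{equation}
\label{large}
\sum_{i\in J}s_i^2\leq 2a^2L^2.
\end{equation}
The conditional density of $X$ given $B$ is a multiple of the density of $X$ on
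the convex set $K$ and vanishes outside $K$, so it is log-concave. By
\eqref{onedim} and the inequality $\sqrt{2}e^{-v}\leq v^{-2}$, valid for $v>0$,
\[
\sqrt{\Pr(\varepsilon X_i\geq t\mid B)}
\leq\sqrt{2}\exp\Big(-\frac{t}{8s_i}\Big)\leq
\begin{cases}
64s_i^2/t^2&\mbox{ if }i\in J,\\
\sqrt{2}e^{-t/(16a)}&\mbox{ if }i\notin J.
\end{cases}
\]
By \eqref{large}, the sum over $i$ and $\varepsilon$ is at most
$256a^2L^2/t^2+3ne^{-t/(16a)}$. This is the assertion with $C_1=16a$.
\end{proof}

In particular Theorem \ref{main} holds with $C_0=48a<10^4$. We have not tried
to optimize this value.

\begin{thebibliography}{99}

\bibitem{ALLOPT} R.~Adamczak, R.~Lata{\l}a, A.~E.~Litvak, K.~Oleszkiewicz,
A.~Pajor and N.~Tomczak-Jaegermann, \emph{A short proof of Paouris'
inequality}, Canad. Math. Bull. 57 (2014), 3--8; arXiv:1205.2515 (statement
numbers refer to the arXiv version).

\bibitem{ALLPT} R.~Adamczak, R.~Lata{\l}a, A.~E.~Litvak, A.~Pajor and
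N.~Tomczak-Jaegermann, \emph{Tail estimates for norms of sums of log-concave
random vectors}, Proc. Lond. Math. Soc. 108 (2014), 600--637.

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds
for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free
bound on the Poincar\'e constant of isotropic log-concave measures}, preprint
(2026), arXiv:2610.07728.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of
the Kannan--Lov\'asz--Simonovits conjecture}, preprint (2026),
arXiv:2610.05474.

\bibitem{Bo} C.~Borell, \emph{Convex set functions in $d$-space}, Period. Math.
Hungar. 6 (1975), 111--136.

\bibitem{La} R.~Lata{\l}a, \emph{Order statistics and concentration of $l_r$
norms for log-concave vectors}, J. Funct. Anal. 261 (2011), 681--696;
arXiv:1011.6610 (statement numbers refer to the arXiv version).

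\bibitem{Pa1} G.~Paouris, \emph{Concentration of mass on convex bodies}, Geom.
Funct. Anal. 16 (2006), 1021--1049.

\bibitem{Pa2} G.~Paouris, \emph{Small ball probability estimates for
log-concave measures}, Trans. Amer. Math. Soc. 364 (2012), 287--308.

\bibitem{Pr} A.~Pr\'ekopa, \emph{On logarithmic concave measures and
functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{Zh} H.~Zhang, \emph{Weak and strong moments of log-concave measures},
preprint (2026), arXiv:2611.18867.

\end{thebibliography}

\end{document}
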